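\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=15.1cm,height=22.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ii}{{\mathrm i}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Coh}{Coh}

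\title[Transcendence of Calabi--Yau Partition Functions]
{Differential Transcendence of Partition Functions of Calabi--Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The all-genus Gromov--Witten potential of the resolved conifold satisfies a
difference equation, and each fixed-genus potential of the quintic threefold
satisfies an algebraic differential equation. We show that no equation of
either kind, or of mixed kind, holds for the all-genus potential of a
projective Calabi--Yau threefold of Picard number one, such as the quintic.
Its partial derivatives and their shifts by multiples of the genus parameter
are algebraically independent. The proof uses wall-crossing to describe the
counts of curves of nearly maximal genus in large degree, and turns this
description into a Lie algebra of symmetries of any hypothetical equation.
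\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

\subsection*{Equations for Curve Counts}

In this paper a \emph{Calabi--Yau threefold} is a smooth complex projective
threefold $X$ with $K_X\cong\cO_X$ and $H^1(X,\cO_X)=0$. We assume that $X$
has Picard number one, and measure degrees by the ample generator $H$ of
$\operatorname{Pic}(X)$ modulo torsion. The Gromov--Witten invariants
$N_{g,d}$ of genus $g$ and degree $d$ are collected in the \emph{potential}
\[
F(t,u)=\sum_{g\ge0}F_g(t)\,u^{2g-2}
=\sum_{g\ge0}\sum_{d\ge1}N_{g,d}\,u^{2g-2}x^d,\qquad x=\exp(t).
\]

For some targets a single equation controls all genera at once. The standard
example is the Toda equation for $\PP^1$ \cite{OP}, and integrable structures
are expected in topological string theory quite generally \cite{ADKMV}. In
2020, M.~Alim \cite{Al} showed that the potential of the resolved conifold, a
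non-compact threefold, satisfies
\begin{equation}
\label{eqn:conifold}
F(t+\ii u,u)-2F(t,u)+F(t-\ii u,u)=-F_0''(t).
\end{equation}
He suggested that this may shed light on a structure common to all
Calabi--Yau threefolds. M.~Alim and A.~Saha \cite{AS} connected
\eqref{eqn:conifold} with an integrable hierarchy, and X.~Li \cite{LiX}
studied difference equations for threefold flops. For compact targets we
formulate the problem as follows:

\smallskip
\begin{center}
\emph{Does the all-genus potential of $X$, for instance of the quintic,\\
satisfy any algebraic differential-difference equation?}
\end{center}
\smallskip

In each fixed genus the answer for the quintic is yes. By the Yamaguchi--Yau
conjecture, proved by H.-L.~Chang, S.~Guo and J.~Li \cite{CGL}, all the $F_g$
even lie in one differential field of finite transcendence degree. For $F$
itself, as far as we know, an equation had been neither found nor excluded
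for any $X$ as above.

\subsection*{Main Results}

We show that the answer is no.

\begin{theorem}
\label{thm:GW}
Let $X$ be a Calabi--Yau threefold of Picard number one. The series
\[
\exp F(t+\lambda u,u)\quad\text{and}\quad
\partial_t^j\partial_u^k\big[F(t+\lambda u,u)\big]
\qquad(\lambda\in\CC,\ j,k\ge0)
\]
are algebraically independent over the subring of $\CC((u))((x))[t]$
generated by $t$, $\CC((u))$ and $\CC((x))$.
\end{theorem}

Thus $F$ satisfies no algebraic partial differential equation and no analogue
of \eqref{eqn:conifold} or of the Toda equation, and $\exp F$ satisfies no
bilinear equation with finitely many terms. This remains so if the
coefficients of the equation may involve the mirror map and any finite number
of the $F_g$.

We deduce Theorem~\ref{thm:GW} from a statement about Donaldson--Thomas
invariants. Let $I_{n,d}$ be the virtual count \cite{MNOP} of subschemes
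$C\subset X$ of dimension at most one with degree $d$ and $\chi(\cO_C)=n$. Put
\[
Z(x)=\sum_{d\ge0}Z_d\,x^d,\qquad Z_d=\sum_n(-1)^nI_{n,d}\,q^n\in\ZZ((q)),
\qquad\theta=x\frac{\partial}{\partial x},\quad
\partial=q\frac{\partial}{\partial q}.
\]

\begin{theorem}
\label{thm:DT}
The series $\theta^j\partial^k[Z(q^nx)]$, for $j,k\ge0$ and $n\in\ZZ$, are
algebraically independent over the ring of all
$\sum f_d(q)x^d\in\CC((q))((x))$ for which the order of the pole of $f_d$ at
$q=0$ is $o(d^2)$.
\end{theorem}

The proof looks only at curves whose genus is close to the largest one that
contributes. Such a curve is counted as a large part, lying on a surface of
fixed degree, together with a residual part of bounded degree. Once $d$ passes
a threshold, each residual part contributes a quasi-polynomial in $d$, up to
an explicit power of $q$ (Theorem~\ref{thm:large}). Passing from a series to
these quasi-polynomials is a derivation. Since the residual parts are again
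counted by $Z$, this derivation gives an infinitesimal symmetry of the ideal
of all equations satisfied by $Z$, in which the degree of the large part is a
free parameter. Commutators of such symmetries force the ideal to be zero.

Section~\ref{sec:tilt} collects the facts on tilt stability that we need.
Section~\ref{sec:large} treats curves of large genus, and
Section~\ref{sec:expansions} constructs the derivation.
Theorems~\ref{thm:GW} and~\ref{thm:DT} are proved in
Section~\ref{sec:independence}.

\subsection*{Related Approaches: Wall-Crossing and Resurgence}

Section~\ref{sec:large} follows the wall-crossing method of Y.~Toda \cite{To}
and of S.~Feyzbakhsh and R.~Thomas \cite{FT23,FT24}. Assuming the
Bayer--Macr\`i--Toda conjecture \cite{BMT}, S.~Alexandrov, S.~Feyzbakhsh,
A.~Klemm, B.~Pioline and T.~Schimannek \cite[Theorem~1]{AFKPS} proved a
formula for stable pairs with an explicit range of validity.
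Theorem~\ref{thm:large} is an asymptotic version of their formula which does
not need the conjecture. We use instead a recent preprint of Y.~Cheng and
S.~Feyzbakhsh \cite{CF}; for the quintic, C.~Li's theorem \cite{Li} suffices.

Our derivation is a formal counterpart of J.~\'Ecalle's alien derivations
\cite{Ec} and of their $q$-analogues due to J.-P.~Ramis and J.~Sauloy
\cite{RS}. Its definition is modeled on M.~Borinsky's construction for
factorially divergent series \cite{Bo}. The commutation rule in
Lemma~\ref{lem:bracket} is that of the Lie algebra of M.~Kontsevich and
Y.~Soibelman \cite{KS}. S.~Douaud and A.-K.~Kashani-Poor \cite{DK} found the
same algebra in the conjectural resurgent structure of $F$ at $u=0$. We work
at $q=0$, where no analytic hypothesis is needed.

\subsection*{Scope}

Our results concern equations with finitely many terms in the variables $t$
and $u$. They do not exclude identities with infinitely many shifts, like
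those of \cite{BGT}, or equations in additional variables, like the
holomorphic anomaly equations. We do not treat higher Picard number.

\section{Tilt Stability}
\label{sec:tilt}

Let $\kappa=H^3$, and let $\tau$ be the number of torsion line bundles on $X$.
For a class $v$ in the numerical Grothendieck group and $b\in\RR$ we put
\[
\ch_i^b(v)=\kappa^{-1}H^{3-i}\cdot\big(\exp(-bH)\ch(v)\big)_i\in\RR,
\qquad\text{so that}\quad \tfrac{d}{db}\ch_i^b=-\ch_{i-1}^b.
\]
We identify $v$ with $(\ch_0^0,\ch_1^0,\ch_2^0,\ch_3^0)$. The \emph{degree}
of a class of rank zero is the integer $\ch_1^0$. The discriminant
$\Delta=(\ch_1^b)^2-2\ch_0^b\ch_2^b$ is independent of $b$ and lies in
$\kappa^{-1}\ZZ$. For $\alpha>0$, \emph{tilt stability} \cite{BMT,BMS} is
defined on the tilted heart $\Coh^b(X)$ by the slope
\[
\nu_{\alpha,b}=\frac{\ch_2^b-\frac12\alpha^2\ch_0^b}{\ch_1^b}.
\]
Semistable objects satisfy $\Delta\ge0$.

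\begin{definition}
Let $v$ be a class with $\Delta(v)\ge0$, of nonzero rank or of rank zero and
positive degree. For each $\alpha>0$ there is a unique $b$ with
$\ch_1^b(v)>0$ and $\nu_{\alpha,b}(v)=0$. For this $b$ we set
\[
c_\alpha(v)=\ch_1^b(v)=\sqrt{\Delta(v)+\alpha^2\rk(v)^2},
\qquad f_\alpha(v)=\ch_3^b(v),
\]
and we call the $\nu_{\alpha,b}$-semistable objects of class $v$ in
$\Coh^b(X)$ \emph{$\alpha$-semistable}. An \emph{$\alpha$-decomposition} is
an expression $v=v_1+\dots+v_k$, $k\ge2$, in which the $v_i$ are classes of
$\alpha$-semistable objects with the same $b$ as $v$. If there is one in which
the pairs $(\rk v_i,c_\alpha(v_i))$ are not all proportional, then $\alpha$
is a \emph{wall} for $v$.
\end{definition}

Our walls are the radii of the usual nested semicircular walls. Both
$c_\alpha$ and $f_\alpha$ are additive in $\alpha$-decompositions. Write
$v_{d,n}=(1,0,-d/\kappa,-n/\kappa)$, and let $\chi(\cdot,\cdot)$ be the Euler
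form, which is skew-symmetric.

The following facts do not depend on the Bayer--Macr\`i--Toda conjecture.
Part~(1) is from \cite{BMS}. Parts (2) and (3) are the theory of D.~Joyce and
Y.~Song \cite{JS}, adapted to tilt stability in \cite[Section~4 and
Appendix~C]{FT24}. See \cite[Section~2]{Fe} for a summary, including
part~(4).

\begin{theorem}
\label{thm:facts}
\leavevmode
\begin{enumerate}
\item The walls for $v$ form a locally finite subset of $(0,\infty)$. The set
of $\alpha$ for which a given object of class $v$ is $\alpha$-semistable is
closed, and its boundary points are walls.
\item Away from the walls there are locally constant invariants
$J_\alpha(v)\in\QQ$. They are unchanged by tensoring with $\cO(H)$, and they
vanish if there is no $\alpha$-semistable object of class $v$.
\item At a wall, $J_{\alpha+}(v)-J_{\alpha-}(v)$ is a finite linear
combination of the products $\prod_iJ_{\alpha+}(v_i)$ over the
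$\alpha$-decompositions of $v$. An unordered decomposition $v=v_1+v_2$ with
$\rk v_1>0\ge\rk v_2$ has coefficient $(-1)^{\chi(v_1,v_2)+1}\chi(v_1,v_2)$.
\item For large $\alpha$, the $\alpha$-semistable objects of class $v_{d,n}$
are the ideal sheaves counted by $I_{n,d}$, and those of class $-v_{d,-n}$
are the shifted derived duals of stable pairs of degree $d$ and Euler
characteristic $n$, in both cases tensored with torsion line bundles. They are
stable. In particular, $J_\alpha(v_{d,n})=\tau I_{n,d}$ and
$J_\alpha(-v_{0,0})=\tau$ for large $\alpha$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:walls}
Every $\alpha$-decomposition satisfies
$\alpha\sum_i|\rk v_i|\le c_\alpha(v)$. Moreover:
\begin{enumerate}
\item A class of rank zero and degree $a$ has no wall $\alpha>a/2$.
\item Let $\rk v=\pm1$ and $\alpha>\sqrt{\Delta(v)}$. An
$\alpha$-decomposition of $v$ consists of one class $v'$ of the same rank as
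$v$, and classes of rank zero whose total degree $a$ satisfies
$1\le a<\alpha$ and $\Delta(v)-\Delta(v')\ge2a\alpha$. In particular, $v$ has
no wall $\alpha>\Delta(v)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $c_\alpha(v_i)\ge\alpha|\rk v_i|$. At a wall for
a class of rank zero, some decomposition has $\sum|\rk v_i|\ge2$, which
gives (1). In (2) we have $c_\alpha(v)<2\alpha$, so $\sum|\rk v_i|=1$. Then
$a=c_\alpha(v)-c_\alpha(v')<\alpha$ and
$\Delta(v)-\Delta(v')=a\big(c_\alpha(v)+c_\alpha(v')\big)\ge2a\alpha$.
\end{proof}

For classes of rank $0$ or $\pm1$ we write $J_\infty(v)$ for the invariant
beyond the last wall. We also need a bound on $\ch_3$. The second step of its
proof is the reduction argument of \cite{BMS}; see \cite{LLPZ,OA} for other
recent inequalities of this type.

\begin{proposition}
\label{prop:BG}
There are $\alpha_0,C_0>0$ such that, for $\alpha\ge\alpha_0$, the class $v$
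of any $\alpha$-semistable object satisfies
\[
f_\alpha(v)\le\big(\tfrac16\alpha^2+C_0\big)\,c_\alpha(v).
\]
\end{proposition}

\begin{proof}
{\bf Step 1:} We find $\alpha_0$ and $C_0$ with
$f_{\alpha_0}\le C_0c_{\alpha_0}$ on all $\alpha_0$-semistable objects. For
the quintic, \cite[Theorem~2.8]{Li} gives this with $\alpha_0=1$ and
$C_0=1/6$.

In general, apply \cite[Theorem~1.2]{CF} with a fixed projective embedding and
a fixed large rational volume parameter. As the Picard number is one, the Todd
class occurring there only translates $b$ by a rational number and changes the
constants. We obtain $\alpha_0,C_0,C_1>0$ and, for each $b\in\QQ$, a
Bridgeland stability condition with central charge
\begin{equation}
\label{eqn:charge}
-\ch_3^b+C_0\ch_1^b+\ii\,C_1\big(\ch_2^b-\tfrac12\alpha_0^2\ch_0^b\big),
\end{equation}
whose heart is the tilt of $\Coh^b(X)$ at $\nu_{\alpha_0,b}=0$. The extremal
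phases $\phi_b^\pm(E)$ of an object $E$ are Lipschitz functions of $b$. This
is \cite[Theorem~2.4]{CF} on a power of an elliptic curve, and phases on $X$
are by construction computed there, after pushing forward to projective space
and pulling back.

Let $E$ be $\nu_{\alpha_0,b_0}$-semistable of slope zero, with $b_0\in\RR$.
Passing to Jordan--H\"older factors, we may assume that $E$ is stable. By
openness of tilt stability \cite[Appendix~B]{BMS}, it stays stable for $b$
near $b_0$. Its slope is positive for $b<b_0$ and negative for $b>b_0$. So,
for rational $b$ near $b_0$, we have $\phi_b^-(E)>0$ if $b<b_0$ and
$\phi_b^+(E)\le0$ if $b>b_0$. Hence both phases tend to $0$ as $b\to b_0$,
and the real part of \eqref{eqn:charge} is positive on $E$ for rational $b$
near $b_0$. In the limit, $\ch_3^{b_0}(E)\le C_0\ch_1^{b_0}(E)$.

{\bf Step 2:} Put
$G_v(\alpha)=f_\alpha(v)-(\frac16\alpha^2+C_0)c_\alpha(v)$. With $r=\rk v$
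and $c=c_\alpha(v)$, the derivatives of $b$, $c$ and $f_\alpha(v)$ with
respect to $\alpha$ are $-\alpha r/c$, $\alpha r^2/c$ and $\alpha^3r^2/(2c)$.
Therefore
\[
G_v'(\alpha)=-\frac{\alpha}{c}\Big(\frac{\Delta(v)}{3}+C_0r^2\Big)\le0.
\]
We show $G_v(\alpha)\le0$ by induction on the integer $\kappa\Delta(v)$. Let
$E$ be $\alpha$-semistable of class $v$, and let $\alpha_1\ge\alpha_0$ be
minimal such that $E$ is semistable on all of $[\alpha_1,\alpha]$. It suffices
to prove $G_v(\alpha_1)\le0$. If $\alpha_1=\alpha_0$, use Step~1. Otherwise
$\alpha_1$ is a wall. The summands of a corresponding decomposition lie in the
cone $c\ge\alpha_1|r|$ of the Lorentzian form $\Delta=c^2-\alpha_1^2r^2$ and
are not all proportional, so $\Delta(v)>\sum\Delta(v_i)$. By induction,
$G_v(\alpha_1)=\sum G_{v_i}(\alpha_1)\le0$.
\end{proof}

For $v=v_{d,n}$ we have $b=-c$, $c^2=\alpha^2+2d/\kappa$ and
$f_\alpha=c^3/6-(n+cd)/\kappa$. So, if there is an $\alpha$-semistable object
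of class $v_{d,n}$ and $\alpha\ge\alpha_0$, then
\begin{equation}
\label{eqn:rankone}
-n\le c\Big(\frac{2d}{3}+\kappa C_0\Big)
\le\Big(\alpha+\frac{d}{\kappa\alpha}\Big)\Big(\frac{2d}{3}+\kappa C_0\Big).
\end{equation}

\section{Curves of Large Genus}
\label{sec:large}

In this section we determine the lowest terms of $Z_d$ for large $d$. The
classes of rank zero and degree $a\ge1$ have the form
\[
\gamma^a_{e,l}=\Big(0,\ a,\ -\frac{a^2}{2}-\frac{e}{\kappa},\
\frac{a^3}{6}-\frac{l}{\kappa}\Big),\qquad e,l\in\ZZ.
\]
For instance, this is the class of the ideal, inside a surface in $|aH|$, of a
curve of degree $e$ and Euler characteristic $l$. A direct computation shows
\begin{equation}
\label{eqn:split}
v_{d,n}=v_{d',n'}\otimes\cO(-aH)+\gamma^a_{e,l}
\quad\Longleftrightarrow\quad d=e+d',\quad n=l+n'-ad'.
\end{equation}
In this case Riemann--Roch gives
\begin{equation}
\label{eqn:euler}
\chi\big(v_{d',n'}\otimes\cO(-aH),\gamma^a_{e,l}\big)
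=\chi(v_{d,n},\gamma^a_{e,l})=\chi(\cO(aH))-l-ad.
\end{equation}
For the class $\gamma^a_{e,l}$ we have, independently of $\alpha$,
\begin{equation}
\label{eqn:rankzero}
b=-\frac a2-\frac{e}{a\kappa},\qquad
f_\alpha=\frac{a^3}{24}-\frac{l+g_a(e)}{\kappa},
\qquad\text{where}\quad g_a(e)=\frac{e^2}{2a\kappa}+\frac{ae}{2}.
\end{equation}

\begin{lemma}
\label{lem:surfaces}
\leavevmode
\begin{enumerate}
\item For fixed $a$, the invariant $J_\infty(\gamma^a_{e,l})$ depends only on
$e \bmod a\kappa$ and on $l+g_a(e)$. It vanishes if $l+g_a(e)$ is smaller than
a constant depending on $a$.
\item For all large $a$ we have $J_\infty(\gamma^a_{0,0})\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Tensoring with $\cO(-H)$ adds $a\kappa$ to $e$ and preserves $f_\alpha$.
The vanishing follows from Lemma~\ref{lem:walls}(1) and
Proposition~\ref{prop:BG} at $\alpha=a+\alpha_0$.

(2) We argue as in \cite{To,FT23}. By Proposition~\ref{prop:BG}, there is no
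$\alpha$-semistable object of class $\gamma^a_{0,0}$ if
$\alpha_0^2\le\alpha^2<a^2/4-6C_0$. So, for large $a$, the invariant is the sum
of the jumps at walls with $a^2/4-6C_0\le\alpha^2\le a^2/4$. At such a wall
$a-2\alpha<1$ and $a<3\alpha$.

Consider a decomposition in which not all ranks vanish. By
Lemma~\ref{lem:walls} it has one summand of rank $1$ and one of rank $-1$.
There are no others, since each would add at least $1$ to $c_\alpha$. As
$b=-a/2$, both summands have $c_\alpha\in[\alpha,a-\alpha]\cap(a/2+\ZZ)$, that
is, $c_\alpha=a/2$. They are therefore $v_{d,n}$ and
$-v_{d,-n'}\otimes\cO(-aH)$, where
\[
0\le 2d/\kappa=a^2/4-\alpha^2\le6C_0,\qquad n+n'=-ad.
\]
Their discriminants are at most $6C_0$, so $\alpha$ lies beyond their last
walls. By Theorem~\ref{thm:facts}(4), $n$ and $n'$ are the Euler
characteristics of a subscheme and of a stable pair of bounded degree $d$.
They are thus bounded below independently of $a$, and they are nonnegative if
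$d=0$. For large $a$ this forces $d=n=n'=0$.

Hence the only wall in our range is $\alpha=a/2$. Suppose that we cross it
with the wall-crossing formula. Classes of rank zero with the same $b$ have
equal slopes on both sides of the wall, so decompositions consisting only of
such classes have coefficient zero \cite[Definition~3.12]{JS}. We obtain
$J_\infty(\gamma^a_{0,0})=\pm\tau^2\chi(\cO(aH))\ne0$.
\end{proof}

\begin{definition}
Let $s$ be the least $a\ge1$ for which some $J_\infty(\gamma^a_{e,l})$ is
nonzero. Put $m=s\kappa$, $g=g_s$, $\chi_0=\chi(\cO(sH))$, and
\[
\Theta=\sum_{e\ge0}\Theta_e\,x^e,\qquad
\Theta_e=(-1)^{\chi_0+se}\sum_lJ_\infty(\gamma^s_{e,l})\,q^l.
\]
\end{definition}

By Lemma~\ref{lem:surfaces}, the sequence $q^{g(e)}\Theta_e$ in
$\CC((q^{1/2m}))$ has period $2m$ and is not identically zero. Hence there are
$h_\zeta\in\CC((q^{1/2m}))$, not all zero, with
\begin{equation}
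\label{eqn:fourier}
\Theta_e=q^{-e^2/2m}\sum_{\zeta^{2m}=1}h_\zeta\,(\zeta q^{-s/2})^e.
\end{equation}
We need nothing else about the series $h_\zeta$.

\begin{theorem}
\label{thm:large}
For every $R>0$ there is $B_0$ with the following property. For each
$B\ge B_0$ and all sufficiently large $d$, the series
\begin{equation}
\label{eqn:large}
Z_d\qquad\text{and}\qquad
\sum_{j=0}^{B}q^{-sj}Z_j\cdot(sd+\partial-\chi_0)\Theta_{d-j}
\end{equation}
have the same coefficient of $q^n$ for all $n\le-d^2/2m+Rd$.
\end{theorem}

\begin{proof}
The letter $C$ denotes constants that depend only on $X$.

{\bf Step 1:} \emph{A rough bound.} Let $\alpha>\sqrt{2d/\kappa}$ be a wall
for $v_{d,n}$, and consider a decomposition with nonzero contribution. By
Lemma~\ref{lem:walls}, it consists of a class $v_{d',n'}\otimes\cO(-aH)$ with
$d'\ge0$ and of classes of rank zero and total degree $a$, for which
$J_{\alpha+}=J_\infty$. Each of the latter thus has degree at least $s$, and
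\begin{equation}
\label{eqn:drop}
d-d'\ge\kappa a\alpha\ge m\alpha.
\end{equation}
Consequently
\begin{equation}
\label{eqn:stable}
J_\alpha(v_{d,n})=\tau I_{n,d}\qquad\text{for }
\alpha>\max\big(\sqrt{2d/\kappa},\,d/m\big).
\end{equation}
This maximum is at most $d/m+s$. Applying \eqref{eqn:rankone} with $\alpha$
slightly larger than $d/m+s+\alpha_0$, we find
\begin{equation}
\label{eqn:rough}
I_{n,d}\ne0\quad\Longrightarrow\quad-n\le\frac{2d^2}{3m}+C(d+1).
\end{equation}

{\bf Step 2:} \emph{The walls that contribute.} Now let $-n\ge d^2/2m-Rd$,
with $d$ large. Choose $\alpha_*\in[\frac{2d}{3m},\frac{2d}{3m}+1]$ which is
not a wall. At $\alpha_*$ the right-hand side of \eqref{eqn:rankone} is at
most $4d^2/9m+Cd$, which is less than $-n$. So $J_{\alpha_*}(v_{d,n})=0$, and
$\tau I_{n,d}$ is the sum of the jumps at the finitely many walls
$\alpha>\alpha_*$.

For a contributing decomposition at such a wall, \eqref{eqn:drop} gives
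$a\le3s/2$ and $d'\le d/3$. Hence there is only one summand of rank zero, and
the decomposition is as in \eqref{eqn:split}. By \eqref{eqn:stable}, its
summand of rank one has invariant $\tau I_{n',d'}$.
Lemma~\ref{lem:surfaces}(1) and \eqref{eqn:rough} now yield
\begin{align*}
-n=-l-n'+ad'&\le\frac{e^2}{2a\kappa}+\frac{2d'^2}{3m}+Cd\\
&=\frac{d^2}{2m}-\frac{d'}{m}\Big(d-\frac{7d'}{6}\Big)
-\frac{(a-s)e^2}{2am}+Cd.
\end{align*}
Here $d-7d'/6\ge d/2$ and $e\ge2d/3$. Comparing with $-n\ge d^2/2m-Rd$, we
get $d'\le B_0:=2m(R+C)$ and, for large $d$, also $a=s$.

{\bf Step 3:} \emph{Summation.} Conversely, fix $B\ge B_0$ and take a solution
of \eqref{eqn:split} with $a=s$, $0\le d'\le B$ and
$J_\infty(\gamma^s_{e,l})I_{n',d'}\ne0$. The three classes in
\eqref{eqn:split} have the same $b$ for exactly one $\alpha$. By
\eqref{eqn:rankzero} it is given by $\alpha^2=(s/2+e/m)^2-2d/\kappa$, so
$\alpha=d/m+O(1)$. For large $d$ this exceeds $\alpha_*$ and the last walls of
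both summands. So the solution is an $\alpha$-decomposition, and it occurs
exactly once in our sum. By Theorem~\ref{thm:facts}(3) and \eqref{eqn:euler},
\[
I_{n,d}=\sum(-1)^{\chi_0-l-sd+1}(\chi_0-l-sd)\,
J_\infty(\gamma^s_{e,l})\,I_{n',d'},
\]
summed over the solutions of \eqref{eqn:split} with $a=s$ and $0\le d'\le B$.
Multiplication by $(-1)^n=(-1)^{l+n'+sd'}$ gives the claim.
\end{proof}

\begin{example}
For the quintic, $s=1$, $m=\chi_0=5$ and $J_\infty(\gamma^1_{0,0})=5$ (see
\cite{AFKPS}). For $d=5k$ large, the lowest term of $Z_d$ has exponent
$-5k(k+1)/2$ and coefficient $\pm5\big(5+5k(k-1)/2\big)$. It counts the
intersections of $X$ with a hyperplane and a hypersurface of degree $k$.
\end{example}

\section{Large Degree Expansions}
\label{sec:expansions}

We now express Theorem~\ref{thm:large} in terms of a derivation. To allow
complex powers of $q$, choose a $\QQ$-linear complement $\Lambda$ of $\QQ$ in
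$\CC$. Let $\KK_0$ be the fraction field of the group algebra
$\CC[q^\lambda:\lambda\in\Lambda]$, and put
\[
\KK=\bigcup_{N\ge1}\KK_0((q^{1/N})),\qquad\Omega=\KK((x)).
\]
Let $\ord$ be the $q$-adic valuation of $\KK$, which is trivial on $\KK_0$.
The rule $\partial q^\lambda=\lambda q^\lambda$ defines a derivation of $\KK$
that does not decrease $\ord$. For $f=\sum f_dx^d\in\Omega$ set
\[
w(f)=\liminf_{d\to\infty}\frac{\ord f_d+d^2/2m}{d},
\qquad\cN=\{f\in\Omega:w(f)=+\infty\}.
\]
Then $w(f+f')\ge\min(w(f),w(f'))$ and $w(cx^jf)=w(f)+j/m$ for
$c\in\KK^\times$. The operators $\theta$ and $\partial$ do not decrease $w$,
and the substitution $x\mapsto q^\lambda x$ adds a constant to it. We write
$p=q^{1/m}$, and $\rho$ for the substitution $x\mapsto px$.

\begin{definition}
For $\mu\in\KK^\times$ let
$\vartheta_\mu=\sum_{e\ge0}\mu^eq^{-e^2/2m}x^e$. For
$T=\sum_jx^jT_j(\xi)\in\Omega[\xi]$, with $T_j\in\KK[\xi]$, put
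\[
[T\vartheta_\mu]_B=\sum_{j\le B}x^j\,T_j(\theta)\vartheta_\mu\in\Omega.
\]
A finite formal sum $\sum_\mu T^\mu\vartheta_\mu$, with
$T^\mu\in\Omega[\xi]$, is an \emph{expansion} of $f\in\Omega$ if
\[
w\Big(f-\sum_\mu[T^\mu\vartheta_\mu]_B\Big)\longrightarrow+\infty
\qquad\text{as }B\to\infty.
\]
We then write $f\sim\sum T^\mu\vartheta_\mu$. Let $\cA$ be the set of series
that have an expansion.
\end{definition}

The elements of $\cN$ are those with expansion $0$. We have
\begin{equation}
\label{eqn:layer}
w\big(x^jT_j(\theta)\vartheta_\mu\big)\ge j/m+\ord\mu,
\end{equation}
so $w>-\infty$ on $\cA$. Shifting the index of summation shows that
\[
P(\theta)\vartheta_{p\mu}=q^{1/2m}\mu x\,P(\theta+1)\vartheta_\mu+P(0)
\qquad\text{for }P\in\KK[\xi].
\]
In an expansion we may therefore interchange the terms
\begin{equation}
\label{eqn:reduce}
T(\xi)\,\vartheta_{p\mu}\qquad\text{and}\qquad
q^{1/2m}\mu x\,T(\xi+1)\,\vartheta_\mu.
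\end{equation}
Fix representatives of $\KK^\times/p^\ZZ$ that include the $2m$ elements
$\zeta q^{-s/2}$ in \eqref{eqn:fourier}. By \eqref{eqn:reduce}, each $f\in\cA$
has a \emph{reduced} expansion, in which every $\mu$ is one of these
representatives.

\begin{lemma}
\label{lem:expansions}
The set $\cA$ is a $\KK$-algebra, and reduced expansions are unique. If
$f\sim\sum T^\mu\vartheta_\mu$ and $f'\sim\sum U^\mu\vartheta_\mu$, then
\begin{align*}
ff'&\sim\sum(fU^\mu+f'T^\mu)\vartheta_\mu,&
f(q^\lambda x)&\sim\sum T^\mu|_{x\mapsto q^\lambda x}\,
\vartheta_{q^\lambda\mu},\\
\theta f&\sim\sum(\theta T^\mu+\xi T^\mu)\vartheta_\mu,&
\partial f&\sim\sum\Big(\partial T^\mu+\Big(\frac{\partial\mu}{\mu}\xi
-\frac{\xi^2}{2m}\Big)T^\mu\Big)\vartheta_\mu,
\end{align*}
where $\theta\xi=\partial\xi=0$.
\end{lemma}

\begin{proof}
The last three rules follow by applying the operators term by term.

For the product, let $f_{\le B}$ be the part of $f$ of degree at most $B$ in
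$x$. Choose $C$ such that $\ord f_j$ and $\ord f'_j$ are at least $-j^2/2m-Cj$
for all $j\ge1$. For $d>2B>0$, the coefficient of $x^d$ in
$ff'-f_{\le B}f'-f'_{\le B}f$ is $\sum_{B<j<d-B}f_jf'_{d-j}$. Each of its
terms has order at least
\[
-\frac{d^2}{2m}+\frac{j(d-j)}{m}-Cd\ \ge\
-\frac{d^2}{2m}+\Big(\frac{B}{2m}-C\Big)d.
\]
So $w(ff'-f_{\le B}f'-f'_{\le B}f)\to\infty$. Replacing $f_{\le B}f'$ by
$\sum f_{\le B}[U^\mu\vartheta_\mu]_B$ causes an error whose $w$ tends to
infinity, since the exponents of $x$ in $f$ are bounded below. Finally,
$f_{\le B}[U^\mu\vartheta_\mu]_B-[fU^\mu\vartheta_\mu]_B$ is a finite sum of
terms $x^jP(\theta)\vartheta_\mu$ with $j\ge B-O(1)$, to which
\eqref{eqn:layer} applies. The same holds with $f$ and $f'$ exchanged. This
proves the product rule.

For uniqueness, suppose that $0$ has a nonzero reduced expansion. For large
$d$, a nonzero term $x^jT^\mu_j(\theta)\vartheta_\mu$ has $d$th coefficient
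$q^{-d^2/2m}P(d)(\mu p^j)^d$ with a nonzero polynomial $P$. The bases $\mu p^j$
are pairwise distinct. Let $\omega\in\QQ$ be the least of their orders. The
finitely many terms attaining it add up to a series with $d$th coefficient
\[
q^{-d^2/2m+\omega d}a_d,\qquad a_d=\sum_iP_i(d)\,\varepsilon_i^d,
\]
where the $\varepsilon_i$ are distinct and of order $0$. The sequence $a_d$ is
not eventually zero. It satisfies a monic linear recurrence, of order $k$ say,
whose coefficients have $\ord\ge0$ and whose constant coefficient has
$\ord=0$. Hence $\min(\ord a_{d+1},\dots,\ord a_{d+k})$ is finite and
independent of $d$. So this series has $w=\omega$, while all other terms have
$w>\omega$. Thus $w(\sum[T^\mu\vartheta_\mu]_B)=\omega$ for all large $B$, a
contradiction.
\end{proof}

Fix $\zeta$ with $h_\zeta\ne0$, and put
\[
\mu=\zeta q^{-s/2},\qquad\eta=\partial h_\zeta/h_\zeta,\qquad
\varepsilon=q^{1/2m}\mu.
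\]
We abbreviate the formal term $h_\zeta\vartheta_\mu$ to $\vartheta$. Extend
the derivations $\theta,\partial$ and the automorphism $\rho$ to the
polynomial ring $\Omega[\xi,\vartheta]$ by
\begin{equation}
\label{eqn:action}
\begin{aligned}
\theta\xi&=0,&\partial\xi&=0,&\rho\xi&=\xi+1,\\
\theta\vartheta&=\xi\vartheta,\qquad&
\partial\vartheta&=(\eta-g(\xi))\vartheta,\qquad&
\rho\vartheta&=\varepsilon x\vartheta.
\end{aligned}
\end{equation}
Since $g(\xi)=\xi^2/2m+s\xi/2$, the relations
\begin{equation}
\label{eqn:relations}
\theta\partial=\partial\theta,\qquad\theta\rho=\rho\theta,\qquad
\partial\rho=\rho(\partial+\theta/m),
\end{equation}
which hold on $\Omega$, continue to hold. For $f\in\cA$ let
$\delta f\in\Omega[\xi]\vartheta$ be the term with index $\mu$ in the reduced
expansion of $f$.

\begin{proposition}
\label{prop:delta}
The map $\delta\colon\cA\to\Omega[\xi]\vartheta$ is a derivation which
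vanishes on $\cN$ and commutes with $\theta$, $\partial$ and $\rho$. All the
series $Z(q^\lambda x)$ lie in $\cA$. We have
\begin{equation}
\label{eqn:bridge}
\delta Z=\big(s\theta+\eta-\chi_0-g(\xi)\big)\big(\vartheta\,\rho^{-sm}Z\big),
\end{equation}
and $\delta[Z(q^\lambda x)]=0$ for $\lambda\notin\frac1m\ZZ$.
\end{proposition}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:expansions} and
\eqref{eqn:reduce}. Theorem~\ref{thm:large} says that
\[
w\Big(Z-\sum_{j\le B}q^{-sj}Z_j\,x^j\,(sj+s\theta+\partial-\chi_0)\Theta\Big)
\longrightarrow\infty.
\]
By \eqref{eqn:fourier}, $\Theta=\sum h_{\zeta'}\vartheta_{\zeta'q^{-s/2}}$,
summed over the $2m$th roots of unity $\zeta'$. So $Z$ has a reduced expansion
with indices $\zeta'q^{-s/2}$, and
\[
\delta Z=\sum_jq^{-sj}Z_j\,x^j\big(sj+s\xi+\eta-g(\xi)-\chi_0\big)\vartheta.
\]
This is \eqref{eqn:bridge}. The series $Z(q^\lambda x)$ has an expansion with
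indices $\zeta'q^{\lambda-s/2}$. If $\lambda\notin\frac1m\ZZ$, none of them
lies in $\mu p^\ZZ$.
\end{proof}

\section{Algebraic Independence}
\label{sec:independence}

Let $\cC=\ker\delta$. This is a subring of $\Omega$ which contains
$\cN\supset\KK[x,x^{-1}]$ and is stable under $\theta$, $\partial$ and
$\rho^{\pm1}$. Let $\cP$ be the polynomial ring over $\cC$ in variables
\[
Y_{jkn}=\theta^j\partial^k\rho^nY,\qquad j,k\ge0,\ n\in\ZZ.
\]
The derivations $\theta,\partial$ and the automorphism $\rho$ act on $\cP$ as
the notation and the relations \eqref{eqn:relations} dictate.

We use several independent copies of $(\xi,\vartheta)$. If $S$ is one of the
rings $\cC$, $\Omega$, $\cP$, put
$S_N=S[\xi_1,\vartheta_1,\dots,\xi_N,\vartheta_N]$, with the action
\eqref{eqn:action} on each pair. On these rings consider the operators
\[
T_i=s\theta+\eta-\chi_0-g(\xi_i),\qquad U_i=\vartheta_i\,\rho^{-sm}.
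\]
The $T_i$ commute with each other. So do the $U_i$, because
$\rho^n\vartheta_i=\varepsilon_nx^n\vartheta_i$ with
$\varepsilon_n\in\KK^\times$ independent of $i$. For
$A\subset\{1,\dots,N\}$ set
\[
\xi_A=\sum_{i\in A}\xi_i,\qquad T_A=\sum_{i\in A}T_i,\qquad
U_A=\prod_{i\in A}U_i,\qquad E_A=T_AU_A.
\]
By \eqref{eqn:bridge}, $E_{\{i\}}Z$ is $\delta Z$ written in the variables
$\xi_i,\vartheta_i$.

\begin{lemma}
\label{lem:bracket}
For disjoint nonempty sets $A$ and $B$,
\[
[E_A,E_B]=\omega\,E_{A\cup B},\qquad\text{where}\quad
\omega=s\big(|A|\,\xi_B-|B|\,\xi_A\big)\ne0.
\]
Multiplication by $\omega$ commutes with $\theta$, $\partial$ and $\rho$.
\end{lemma}

\begin{proof}
The differences $\xi_j-\xi_i$ are killed by $\theta$ and $\partial$ and fixed
by $\rho$, which gives the last claim. We have $U_i\theta=(\theta-\xi_i)U_i$
and $U_i\xi_j=(\xi_j-sm)U_i$. Since $g(\xi-sm)=g(\xi)-s\xi$, it follows that
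\[
U_iT_j=\big(T_j+s(\xi_j-\xi_i)\big)U_i.
\]
Hence $U_AT_B=(T_B+\omega)U_A$ and $U_BT_A=(T_A-\omega)U_B$. Therefore
\[
[E_A,E_B]=\big(T_A(T_B+\omega)-T_B(T_A-\omega)\big)U_{A\cup B}
=\omega\,E_{A\cup B}.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:independence}
The series $\theta^j\partial^k\rho^nZ$, for $j,k\ge0$ and $n\in\ZZ$, are
algebraically independent over $\cC$.
\end{proposition}

\begin{proof}
Let $\cI$ be the kernel of the evaluation map $\cP\to\Omega$, $Y\mapsto Z$.
The kernel of the extended map $\cP_N\to\Omega_N$ is the prime ideal
$\cI_N=\cI\cdot\cP_N$. We must show that $\cI=0$.

{\bf Step 1:} \emph{Symmetries of $\cI_N$.} Let $D_A$ be the $\cC_N$-linear
derivation of $\cP_N$ given by
\[
D_AY_{jkn}=\theta^j\partial^k\rho^n(E_AY).
\]
It commutes with $\theta$, $\partial$ and $\rho$, as one checks on generators.
It thus commutes with every $E_B$, so $D_AD_BY=E_BE_AY$. By
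Lemma~\ref{lem:bracket},
\begin{equation}
\label{eqn:derivations}
[D_B,D_A]=\omega\,D_{A\cup B}
\end{equation}
for disjoint nonempty $A$ and $B$.

Let $P\in\cI$. By Proposition~\ref{prop:delta} and the chain rule,
$(D_{\{i\}}P)(Z)$ is $\delta(P(Z))$ written in the variables
$\xi_i,\vartheta_i$, and this is $0$. Hence $D_{\{i\}}$ preserves $\cI_N$. As
$\cI_N$ is prime and does not contain $\omega$, induction and
\eqref{eqn:derivations} show that every $D_A$ preserves $\cI_N$.

{\bf Step 2:} \emph{The linearized equation.} Suppose that $\cI\ne0$, and
choose a nonzero $P\in\cI$ of least total degree. It is not constant, and by
minimality the finitely many series
\[
\ell_{jkn}=\frac{\partial P}{\partial Y_{jkn}}(Z)\in\Omega
\]
are not all zero. They do not depend on $N$. For $A=\{1,\dots,N\}$, Step~1
gives
\begin{equation}
\label{eqn:linear}
\sum_{j,k,n}\ell_{jkn}\,\theta^j\partial^k\rho^n(E_AZ)=0
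\qquad\text{in }\Omega_N.
\end{equation}

{\bf Step 3:} \emph{Leading terms.} Write
$U_AZ=\vartheta_1\cdots\vartheta_N\,y$, where $y\in\Omega$ is nonzero, and put
$\pi_1=\sum\xi_i$ and $\pi_2=-\frac1{2m}\sum\xi_i^2$. By \eqref{eqn:action},
$\theta^j\partial^k\rho^n(E_AZ)$ is $\vartheta_1\cdots\vartheta_N$ times a
polynomial in $\xi_1,\dots,\xi_N$ of degree $j+2k+2$, with leading form
\[
\pi_1^j\,\pi_2^{k+1}\,\varepsilon_n^Nx^{nN}\rho^n(y).
\]
Among the pairs $(j,k)$ for which some $\ell_{jkn}$ is nonzero, fix one with
$j+2k$ maximal. For $N\ge2$ the polynomials $\pi_1$ and $\pi_2$ are
algebraically independent over $\Omega$. So the part of \eqref{eqn:linear} of
top degree gives
\[
\sum_n\ell_{jkn}\,\varepsilon_n^N\,x^{nN}\rho^n(y)=0.
\]
Let $\ord_x$ be the $x$-adic valuation, which $\rho$ preserves. The nonzero
terms of this sum have valuations $\ord_x\ell_{jkn}+nN+\ord_xy$. For large $N$
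these are pairwise distinct, so the sum is not zero. This is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:general}
The series $\theta^j\partial^k[Z(q^\lambda x)]$, for $j,k\ge0$ and
$\lambda\in\CC$, are algebraically independent over $\cN$.
\end{theorem}

\begin{proof}
Divide the series into blocks according to the class of $\lambda$ in
$\CC/\frac1m\ZZ$. By Proposition~\ref{prop:delta}, $\cC$ contains $\cN$ and
all blocks other than that of $0$. By Proposition~\ref{prop:independence}, the
block of $0$ is thus algebraically independent over the ring generated by
$\cN$ and the other blocks. The automorphisms $x\mapsto q^\lambda x$ preserve
$\cN$. They permute the blocks transitively, up to the invertible linear
changes of generators that come from replacing $\partial$ by
$\partial-\lambda\theta$. So every block is algebraically independent over
$\cN$ and the others.
\end{proof}

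\begin{proof}[Proof of Theorem~\ref{thm:DT}]
A series whose $d$th coefficient has a pole of order $o(d^2)$ lies in $\cN$.
Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GW}]
Put $W_\lambda=Z(q^\lambda x)/Z_0$ and
$\Phi_\lambda=\log W_\lambda\in x\KK[[x]]$. As $Z_0\in\KK^\times$,
Theorem~\ref{thm:general} shows that the $\theta^j\partial^kW_\lambda$ are
algebraically independent over the fraction field of $\cN$. Let $L$ be the
field they generate over it. A triangular change of generators shows that the
$W_\lambda$, together with the $\theta^j\partial^k\Phi_\lambda$ for
$(j,k)\ne(0,0)$, are also algebraically independent generators of $L$.

We claim that the $\Phi_\lambda$ are algebraically independent over $L$. We
have $\theta\Phi_\lambda\in L$, and the constants of $\theta$ in $\Omega$ form
the field $\KK\subset L$. By Ostrowski's theorem (see \cite{Ko}), an algebraic
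dependence would imply that a nontrivial $\KK$-linear combination
$Q=\sum c_\lambda\Phi_\lambda$ lies in $L$. Then
$\theta Q=\sum c_\lambda\,\theta W_\lambda/W_\lambda$ has a simple pole along
some hyperplane $W_\lambda=0$. This is impossible: since $W_\lambda$ does not
divide $\theta W_\lambda$, the derivative $\theta Q$ has a pole of order at
least two there if $Q$ has a pole, and no pole otherwise. Hence all the
$W_\lambda$ and $\theta^j\partial^k\Phi_\lambda$ are algebraically independent
over $\cN$.

Let $\Bbbk=\CC(q^\lambda:\lambda\in\CC)\subset\KK$. The quotients $Z_d/Z_0$
are rational functions of $q$ \cite{Br}, so our series lie in $\Bbbk((x))$.
They are algebraically independent over the ring generated by $\Bbbk$ and
$\CC((x))$, which is contained in $\cN$. Embed $\Bbbk$ in $\CC((u))$ by
$q^\lambda\mapsto\exp(\ii\lambda u)$, so that $\partial$ becomes
$-\ii\,\partial_u$. The Gromov--Witten/Donaldson--Thomas correspondence
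\cite{MNOP} states that $W_0$ becomes $\exp F$. It was proved by
R.~Pandharipande and A.~Pixton \cite{PP} for the quintic and by J.~Pardon
\cite{Pa} in general; see \cite{Br} for the passage between stable pairs and
ideal sheaves. Thus $\Phi_\lambda$ becomes $F(t+\ii\lambda u,u)$.

Comparing coefficients of $x$ shows that $\CC((u))$ and $\Bbbk((x))$ are
linearly disjoint over $\Bbbk$. The independence therefore persists over the
ring generated by $\CC((u))$ and $\CC((x))$, and adjoining the indeterminate
$t$ does not affect it.
\end{proof}

\end{document}
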